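\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\upshape\textbf{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathsf{Top}_*}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sm}{\wedge}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Cocommutativity of strict coalgebras over commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

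\begin{abstract}
We prove that, over any commutative ring spectrum, cofibrant coalgebras are cocommutative in symmetric and orthogonal spectra, and trivial in EKMM $\bS$-modules. In these three categories all coalgebras over a cofibrant commutative ring spectrum are cocommutative, but every commutative ring spectrum has a model for which this fails. In $\Gamma$-spaces and $\W$-spaces, every non-trivial commutative ring spectrum has a cofibrant non-cocommutative coalgebra. This extends a theorem of P\'eroux and Shipley in three of its five cases and corrects it in the other two.
\end{abstract}

\maketitle

\section{Introduction}

A space is a comonoid in exactly one way, by means of its diagonal, and so all comonoids in spaces are cocommutative. P\'eroux and Shipley studied how much of this survives in strict monoidal categories of spectra. Their main theorem \cite[Theorem 1.1]{PS} states that coalgebras over the sphere spectrum $\bS$ are cocommutative in symmetric spectra, orthogonal spectra, $\Gamma$-spaces, $\W$-spaces (see \cite{MMSS}) and the $\bS$-modules of \cite{EKMM}, called EKMM-spectra below. Their general statements \cite[Theorems 3.4 and 4.1]{PS} concern commutative $\bS$-algebras $R$ whose zeroth space $R_0$ is $S^0$. Here we allow $R$ to be arbitrary.

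\begin{thm}\label{main}
Let $R$ be a commutative $\bS$-algebra in symmetric spectra, orthogonal spectra or {\upshape EKMM}-spectra.
\begin{enumerate}
\item Every $R$-coalgebra that is cofibrant as an $R$-module is cocommutative. In {\upshape EKMM}-spectra, the only such coalgebra is $*$.
\item If $R$ is cofibrant as a commutative $\bS$-algebra, then every $R$-coalgebra is cocommutative.
\item There is a weak equivalence of commutative $\bS$-algebras $R'\to R$ such that $R'$ has a non-cocommutative coalgebra.
\end{enumerate}
\end{thm}

Thus either cofibrancy condition suffices, and one cannot omit both. In \textbf{(i)} and \textbf{(ii)} we prove a stronger property: a module map from such a coalgebra to any other is a map of coalgebras as soon as it preserves the counit.

For symmetric and orthogonal spectra, part \textbf{(ii)} is due to P\'eroux and Shipley, since a cofibrant $R$ has $R_0=S^0$. For EKMM-spectra a new argument is needed even when $R=\bS$. Indeed, the zeroth space of the EKMM sphere is $\Omega^\infty\Sigma^\infty S^0$, so that \cite[Theorem 4.1]{PS} does not apply to it.

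The remaining two categories behave in the opposite way.

\begin{thm}\label{gamma}
Let $R\neq *$ be a commutative $\bS$-algebra in $\Gamma$-spaces or $\W$-spaces. There is a non-cocommutative $R$-coalgebra that is cofibrant as an $R$-module. Unless $R$ is stably contractible, it is not cocommutative in the stable homotopy category either.
\end{thm}

For $R=\bS$ this contradicts the $\Gamma$-space and $\W$-space cases of \cite[Theorem 1.1]{PS}, which have since been quoted in \cite[Section 5]{Per} and \cite[Section 1.2]{PRY}. We locate the error in Remark~\ref{error}. It is observed in \cite[Section 1]{PS} that duals of compact non-commutative algebras are non-cocommutative coalgebras in the $\infty$-category of spectra. Our examples are strict models of such duals. P\'eroux \cite{Per} deduced from \cite{PS} that strict coalgebras do not model all homotopy coherent ones. For $\W$-spaces we recover that conclusion by another route in Proposition~\ref{split}.

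In symmetric and orthogonal spectra, we also describe what replaces the hypothesis $R_0\cong S^0$. We call $R_0$ \emph{cancellative} if every element other than the basepoint can be cancelled.

\begin{thm}\label{criterion}
Let $R$ be a commutative $\bS$-algebra in symmetric or orthogonal spectra. Whether all $R$-coalgebras are cocommutative depends only on the topological monoid $R_0$.
\begin{enumerate}
\item They are all cocommutative if $R_0$ satisfies the ascending chain condition on principal ideals.
\item Suppose that $R_0$ is discrete and cancellative. A non-cocommutative $R$-coalgebra exists if and only if there are elements $a_w\in R_0$, indexed by the finite words $w$ in $\{0,1\}$, such that $a_w=a_{w0}a_{w1}$ and $a_w^2\nmid a_{\varnothing}$ for all $w$.
\end{enumerate}
\end{thm}

Theorem~\ref{monoid} gives a necessary condition for every $R_0$ and a sufficient condition for every discrete $R_0$. We do not obtain an exact criterion outside the discrete cancellative case.

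Section~\ref{sec2} fixes terminology and treats coalgebras over commutative monoids in based spaces. Section~\ref{sec3} deals with the four categories of diagram spectra. Section~\ref{sec4} develops a way to compute with points of EKMM-spectra and completes the proof of Theorem~\ref{main}.

\section{Definitions and Coalgebras over Monoids}\label{sec2}

A \emph{comonoid} in a symmetric monoidal category is an object $C$ with a coassociative map $\Delta:C\to C\otimes C$ and a two-sided counit $\e$. It is \emph{cocommutative} if $\tau\Delta=\Delta$, where $\tau$ is the symmetry. For a commutative monoid $R$, an \emph{$R$-coalgebra} is a comonoid in $R$-modules.

\begin{defi}
A comonoid $C$ is \emph{rigid} if every morphism $g:C\to D$ to a comonoid $D$ such that $\e_Dg=\e_C$ also satisfies $\Delta_Dg=(g\otimes g)\Delta_C$.
\end{defi}

A rigid comonoid is cocommutative: take $D=(C,\tau\Delta,\e)$ and $g=\id$.

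Let $\T$ be the category of based weak Hausdorff $k$-spaces. Throughout this section, $M$ is a commutative monoid in $(\T,\sm,S^0)$, with basepoint written $0$.

By an \emph{interval} we mean a non-empty subset $[s,t)$ of $[0,1)$ with dyadic rational endpoints. It is \emph{standard} if it arises from $[0,1)$ by repeated halving. A \emph{dyadic set} $S$ is a finite union of intervals, and $S^c$ denotes its complement in $[0,1)$.

\begin{defi}
A \emph{subdivision} in $M$ assigns an element $a_S\in M$ to each dyadic set $S$, sending the empty set to $1$ and disjoint unions to products. It is \emph{squarefree} if $a_I^2\nmid a_{[0,1)}$ for every interval $I$. It is \emph{weakly squarefree} if $a_I^2\nmid a_{J^c}$ whenever $I$ and $J$ are the left and right halves of a standard interval.
\end{defi}

Two partitions of a dyadic set into standard intervals have a common refinement by halving. A subdivision therefore amounts to elements $a_K$, for $K$ standard, such that $a_K=a_Ia_J$ when $I$ and $J$ are the halves of $K$. In particular, the families in Theorem~\ref{criterion}\textbf{(ii)} are exactly the squarefree subdivisions.

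\begin{thm}\label{monoid}
Let $M$ be a commutative monoid in $\T$.
\begin{enumerate}
\item If $M$ has no weakly squarefree subdivision, then every $M$-coalgebra is rigid. This applies whenever $M$ satisfies the ascending chain condition on principal ideals.
\item If $M$ is discrete and has a squarefree subdivision, then it has a non-cocommutative coalgebra.
\item If $M$ is cancellative, then every weakly squarefree subdivision is squarefree.
\end{enumerate}
\end{thm}

Every point of a smash product $X\sm_MY$ has the form $x\sm y$. This gives the following identities, which will reappear for EKMM-spectra.

\begin{lem}\label{key}
Let $C$ be an $M$-coalgebra, and write $\Delta(c)=x\sm y$. Then:
\begin{equation}\label{identities}
c=x\,\e(y)=\e(x)\,y,\qquad \e(c)=\e(x)\e(y),\qquad \Delta\big(c\,\e(c)\big)=c\sm c.
\end{equation}
If every point of $C$ is a multiple of a point of the form $z\,\e(z)$, then $C$ is rigid.
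\end{lem}

\begin{proof}
The first identity is counitality, and applying $\e$ gives the second. For the third:
\[
\Delta(c\,\e(c))=(x\sm y)\,\e(x)\e(y)=x\e(y)\sm\e(x)y=c\sm c.
\]
If $g:C\to D$ preserves counits, then the $M$-linear maps $\Delta_Dg$ and $(g\sm g)\Delta_C$ both send $z\,\e(z)$ to $g(z)\sm g(z)$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monoid}]
We first record that, in a weakly squarefree subdivision:
\begin{equation}\label{nodiv}
a_K\nmid a_{K^c}\quad\text{for every standard interval }K.
\end{equation}
Otherwise the halves $I$ and $J$ of $K$ would satisfy $a_I^2\mid a_Ia_K\mid a_Ia_{K^c}=a_{J^c}$.

\textbf{(i)} Let $c$ be a point of an $M$-coalgebra. Put $c_{[0,1)}=c$. For each standard interval $K$, with halves $I$ and $J$, choose recursively $c_I$ and $c_J$ such that $\Delta(c_K)=c_I\sm c_J$. By \eqref{identities}, the elements $a_K=\e(c_K)$ form a subdivision, and $c_K=a_Jc_I=a_Ic_J$. By induction, $c=a_{J^c}c_J$ for every standard $J$. By hypothesis there are halves $I,J$ with $a_I^2\mid a_{J^c}$. Then $c$ is a multiple of:
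\[
a_I^2c_J=a_Ia_Jc_I=a_J\cdot c_I\,\e(c_I),
\]
and Lemma~\ref{key} applies.

Now assume the chain condition, and consider any subdivision. Let $K_n=[0,2^{-n})$. The ideals generated by the $a_{K_n}$ increase, so $a_{K_n}\mid a_{K_{n+1}}$ for some $n$. For $K=K_n\setminus K_{n+1}$ we get $a_K\mid a_{K_n}\mid a_{K_{n+1}}\mid a_{K^c}$, and \eqref{nodiv} fails.

\textbf{(ii)} Let $D$ be the discrete $M$-module with one generator $c_I$ for each interval $I$, and with relations:
\[
c_K=a_{K\setminus I}\,c_I\qquad\text{for }I\subseteq K.
\]
Write $I<J$ if $I$ lies entirely to the left of $J$. Define:
\[
\e(c_K)=a_K,\qquad \Delta(c_K)=a_{K\setminus(I\cup J)}\;c_I\sm c_J\quad\text{for any intervals $I<J$ in $K$}.
\]
The last expression does not change if $I$ or $J$ is enlarged within $K$, keeping $I<J$. Every pair can be enlarged to a partition of $K$, and any two partitions are enlargements of a common pair. So the expression is independent of $I$ and $J$. Using the same pair for $K\subseteq K'$ shows that $\Delta$ respects the relations, and clearly $\e$ does too. The counit identities are the relations themselves. Partitioning $K$ into $I<J<L$, we see that both iterated comultiplications send $c_K$ to $c_I\sm c_J\sm c_L$. Hence $D$ is an $M$-coalgebra.

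The set $D\sm_MD$ consists of triples $(m,I,J)$, representing $m\,c_I\sm c_J$, where all triples with $m=0$ are identified and:
\[
(m,I',J)\sim(ma_{I'\setminus I},I,J),\qquad (m,I,J')\sim(ma_{J'\setminus J},I,J)
\]
for $I\subseteq I'$ and $J\subseteq J'$. These identifications preserve the \emph{weight} $ma_Ia_J$. Consider the triples of weight $a=a_{[0,1)}$. Note that $a\neq0$, as every element divides $0$. In such a triple $I$ and $J$ are disjoint, since otherwise $a_{I\cap J}^2\mid a$. Thus $I<J$ or $J<I$, and each identification preserves the alternative that holds. The points $\Delta(c_{[0,1)})$ and $\tau\Delta(c_{[0,1)})$ have weight $a$ and satisfy opposite alternatives. They are therefore distinct.

\textbf{(iii)} By \eqref{nodiv}, we have $a_{L^c}\neq0$ for every standard $L$. Hence $a_K\neq 0$ for every standard $K\neq[0,1)$. If $a_I^2\mid a_{[0,1)}$, choose such a $K$ inside $I$. Then $a_K^2\mid a_Ka_{K^c}$, and cancelling $a_K$ contradicts \eqref{nodiv}.
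\end{proof}

The next result places no condition on $M$.

\begin{prop}\label{projective}
Let $C$ be an $M$-coalgebra whose underlying based $M$-set is a retract of a wedge of copies of $M$. Then $C$ is rigid.
\end{prop}

\begin{proof}
Let $\iota$ be the inclusion of $C$ in the wedge and $\rho$ the retraction. Let $c\neq*$ and $\Delta(c)=x\sm y$. The point $\iota(c)\neq *$ is a multiple of both $\iota(x)$ and $\iota(y)$, so these lie in the same summand $Mu$. With $z=\rho(u)$ we get $x=rz$ and $y=sz$ for some $r,s\in M$. Then $c=\e(x)y=rs\cdot z\,\e(z)$, and Lemma~\ref{key} applies.
\end{proof}

We close the section with the example behind Theorem~\ref{main}\textbf{(iii)}.

\begin{ex}\label{contractible}
Let $M$ consist of the dyadic sets and a basepoint $0$. The product of two dyadic sets is their union if they are disjoint, and $0$ otherwise. The subdivision $a_S=S$ is squarefree, so $M$ has a non-cocommutative discrete coalgebra $D$.

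Write $M=S^0\vee P$, where $P$ is the ideal of elements other than the unit. Regard the simplicial interval $\Delta[1]$, based at the vertex $0$, as a monoid under $\min$. Then $M_\bullet=S^0\vee(P\sm\Delta[1])$ is a simplicial commutative monoid whose monoid of vertices is $M$. The $M_\bullet$-coalgebra $D_\bullet=M_\bullet\sm_MD$ has $D$ as its coalgebra of vertices, so it is not cocommutative. Geometric realization is faithful and preserves smash products and colimits. Therefore $D'=|D_\bullet|$ is a non-cocommutative coalgebra over $M'=|M_\bullet|$. Collapsing the cone $P\sm[0,1]$ defines a map of monoids $M'\to S^0$ which is a based homotopy equivalence.
\end{ex}

\section{Coalgebras in Diagram Spectra}\label{sec3}

We use the conventions of \cite{MMSS}, and begin with a commutative $\bS$-algebra $R$ in symmetric or orthogonal spectra. Write $G_n$ for $\Sigma_n$ or $O(n)$ respectively. For $R$-modules $X$ and $Y$, there is a natural surjection:
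\begin{equation}\label{levels}
\bigvee_{p+q=n}(G_n)_+\sm_{G_p\times G_q}X_p\sm Y_q\longrightarrow(X\sm_RY)_n,
\end{equation}
and $(X\sm_RY)_0=X_0\sm_{R_0}Y_0$. Thus the zeroth space of an $R$-coalgebra is an $R_0$-coalgebra. Cofibrancy of modules may refer to the projective or the flat model structure, positive or not.

\begin{thm}\label{diagram}
Let $C$ be an $R$-coalgebra in symmetric or orthogonal spectra.
\begin{enumerate}
\item The coalgebra $C$ is cocommutative if and only if $C_0$ is. If $C_0$ is rigid, then so is $C$.
\item Every $R_0$-coalgebra is the zeroth space of an $R$-coalgebra.
\item If $C$ is cofibrant as an $R$-module, then $C$ is rigid.
\end{enumerate}
\end{thm}

The reduction to level zero is the idea of P\'eroux and Shipley. We need their \cite[Lemma 3.6]{PS} for these two categories, and include a short proof.

\begin{lem}\label{levelzero}
Two maps of $R$-modules out of $C$ that agree on $C_0$ are equal.
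\end{lem}

\begin{proof}
Let $c\in C_n$ with $n>0$. By \eqref{levels}, we have $\Delta(c)=\gamma\cdot(x\sm y)$ with $\gamma\in G_n$, $x\in C_p$, $y\in C_q$ and $p+q=n$. Counitality gives $c=\gamma\cdot(x\,\e(y))=\gamma\cdot(\e(x)\,y)$. One of $p$ and $q$ is less than $n$. By induction the two maps agree on $x$ or on $y$, and hence on $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagram}]
For \textbf{(i)}, apply Lemma~\ref{levelzero} to the maps $\Delta$ and $\tau\Delta$, and to the maps $\Delta_Dg$ and $(g\sm g)\Delta_C$. For \textbf{(ii)}, the functor $R\sm_{R_0}-$ is strong symmetric monoidal, and $(R\sm_{R_0}D)_0=D$.

For \textbf{(iii)}, write $C$ as a retract of a cell $R$-module $E$. At level zero, a generating cofibration is either an isomorphism or the closed inclusion $R_0\sm S^{k-1}_+\to R_0\sm D^k_+$. So the based $R_0$-set $E_0$ is a wedge of copies of $R_0$, one for each interior point of each such cell. By Proposition~\ref{projective} the coalgebra $C_0$ is rigid, and we conclude by \textbf{(i)}.
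\end{proof}

Theorem~\ref{criterion} follows by combining Theorems~\ref{monoid} and \ref{diagram}.

\medskip

We turn to $\Gamma$-spaces and $\W$-spaces. These are the based continuous functors $\D\to\T$, where $\D$ is the category of finite based sets, respectively of based spaces homeomorphic to finite CW complexes. Write $F_K=\D(K,-)$. The unit is $\bS=F_{S^0}$, and the isomorphisms:
\[
F_K\sm F_L\cong F_{K\sm L}
\]
of \cite[Lemma 1.8]{MMSS} make $K\mapsto F_K$ a strong symmetric monoidal functor on $\D^{\mathsf{op}}$. We use the projective model structures in which all the $F_K$ are cofibrant. For $\W$-spaces this is the absolute structure of \cite[Section 17]{MMSS}.

\begin{proof}[Proof of Theorem \ref{gamma}]
Let $G$ be a finite group with elements $g,h$ such that $gh\neq hg$. Since $G_+$ is a monoid in $\D$, the cofibrant $R$-module $C=R\sm F_{G_+}$ is an $R$-coalgebra. Let $\delta:G_+\to S^0$ send $gh$ to $1$ and all other points to the basepoint. The maps $\delta$ and $(g,h):S^0\to G_+\sm G_+$ induce maps of $R$-modules:
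\[
i:R\longrightarrow C,\qquad p:C\sm_RC\longrightarrow R.
\]
Since $\delta(gh)=1$, the composite $p\Delta i$ is the identity of $R$. Since $\delta(hg)$ is the basepoint, the composite $p\tau\Delta i$ is trivial. So $\Delta=\tau\Delta$ forces $R=*$, and the same equation in the stable homotopy category forces $R$ to be stably contractible.
\end{proof}

\begin{rem}\label{error}
In these two categories, \cite[Lemma 3.6]{PS} asserts that $Z\sm C(S^0)\to C(Z)$ is surjective for every $\bS$-coalgebra $C$. For $C=F_{G_+}$, the target is the space of all functions $G\to Z$. The image consists only of the functions that take at most one value other than the basepoint. The lemma therefore fails as soon as $Z$ has three points.
\end{rem}

A different restriction does hold in $\W$-spaces.

\begin{prop}\label{split}
Let $C$ be an $\bS$-coalgebra in $\W$-spaces whose underlying $\W$-space is cofibrant. Either $\e:C\to\bS$ has a section, or every space $C(Z)$ is weakly contractible.
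\end{prop}

\begin{proof}
Suppose that $\e(y)$ lies outside the base component of $L$ for some $y\in C(L)$. A suitable map $L\to S^0$ sends $y$ to a point of $C(S^0)$ with counit $1$, and this point defines a section.

Suppose there is no such $y$. For $c\in C(Z)$, represent $\Delta(c)$ by a map $\alpha:K\sm L\to Z$ and points $x\in C(K)$, $y\in C(L)$. By counitality, $c$ is the image of $x$ under $\alpha(-\sm\e(y)):K\to Z$. A path from $\e(y)$ to the basepoint thus gives a path from $c$ to the basepoint. Hence $C$ is levelwise connected.

Assume that $C$ is levelwise $(k-1)$-connected, with $k\geq1$. Attaching based cells $F_K\sm(S^{j-1}\to D^j)$ with $j\geq k$ to $*$, we can build a level equivalence $C'\to C$. It is a homotopy equivalence, since both objects are cofibrant and level fibrant. Now $C'\sm C'$ is built from cells of the same form with $j\geq2k$. The spaces $F_K(Z)$ are well pointed, so $C'\sm C'$ is levelwise $(2k-1)$-connected. The same then holds for $C\sm C$ and for its retract $C$. Iterating proves the claim.
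\end{proof}

\begin{ex}
Let $X$ be the fiber of $\bS\to\bS[1/p]$. The map $X\to\bS$ induces an equivalence $X\sm X\simeq X$, so $X$ is a coalgebra in the $\infty$-category of spectra, by the dual of \cite[Proposition 4.8.2.9]{HA}. As $X$ is non-zero and rationally trivial, Proposition~\ref{split} shows that no cofibrant strict coalgebra in $\W$-spaces has the homotopy type of $X$.
\end{ex}

\begin{ex}
For a commutative ring $A$, the usual Eilenberg--Mac\,Lane symmetric ring spectrum $HA$ has the multiplicative monoid of $A$ as its zeroth space. If $A$ is Noetherian, all $HA$-coalgebras are therefore cocommutative. On the other hand, let $A$ be the product of copies of $\mathbb Z$ indexed by the dyadic rationals in $[0,1)$. Let $a_S$ equal $2$ on $S$ and $1$ elsewhere. This subdivision is squarefree, so $HA$ has a non-cocommutative coalgebra.
\end{ex}

\section{Coalgebras in EKMM-Spectra}\label{sec4}

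In this section, cofibrant modules and commutative algebras are the retracts of cell objects, as in \cite[Chapter VII, Section 4]{EKMM}.

\begin{thm}\label{ekmm}
Let $R$ be a commutative $\bS$-algebra in {\upshape EKMM}-spectra, and let $C$ be an $R$-coalgebra.
\begin{enumerate}
\item If $R$ is cofibrant as a commutative $\bS$-algebra, then $C$ is rigid.
\item If $C$ is cofibrant as an $R$-module, then $C=*$.
\end{enumerate}
\end{thm}

The smash product now involves spectrification, so a point of $C\sm_RC$ need not be a product of two points. We will show that there are enough products to use \eqref{identities} all the same.

We first fix notation, following \cite[Chapter I]{EKMM}. A \emph{universe} is a real inner product space of countably infinite dimension, and an \emph{isometry} is a linear isometric embedding. A spectrum $E$ has a space $E_V$ for each finite dimensional subspace $V$ of a fixed universe $\U$, and the adjoint structure maps $E_V\to\Omega^{W-V}E_W$ are homeomorphisms. For $x\in E_V$ and $w\in W-V$, let $\sigma_wx\in E_W$ be the image of $x\sm w$ under the structure map. We call it a \emph{suspension} of $x$ to level $W$. Let $\cL(n)$ be the space of isometries $\U^n\to\U$. An $\bL$-spectrum is an algebra over the monad $\bL=\cL(1)\ltimes-$. Colimits of $\bL$-spectra, $\bS$-modules and $R$-modules are computed in spectra.

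For every universe $H$, choose an isometric isomorphism $\gamma_H:H\to\U$, with $\gamma_\U=\id$. A \emph{point} of an $\bL$-spectrum $X$ \emph{over $H$, of level $V\subset H$}, is an element of $X_{\gamma_HV}$, with $H$ and $V$ regarded as part of the data. An isometry $f:H\to H'$ acts through $\gamma_{H'}f\gamma_H^{-1}\in\cL(1)$, and sends $x$ to a point $f_*x$ of level $fV$. A \emph{refinement} of $x$ is a point of the form $\sigma_wf_*x$. Since $f_*\sigma_w=\sigma_{fw}f_*$, a refinement of a refinement is a refinement. Maps of $\bL$-spectra commute with these operations.

Recall that $X\sm_\cL Y$ is obtained from $\cL(2)\ltimes(X\overline\sm Y)$ by coequalizing the actions of $\cL(1)\times\cL(1)$. Let $x$ and $y$ be points of $X$ and $Y$ over $H$ and $K$, of levels $V$ and $W$. The isometry $\gamma_{H\oplus K}(\gamma_H^{-1}\oplus\gamma_K^{-1})\in\cL(2)$ determines a point $x\sm y$ of $X\sm_\cL Y$ over $H\oplus K$, of level $V\oplus W$. By construction:
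\[
f_*x\sm g_*y=(f\oplus g)_*(x\sm y),\qquad \sigma_vx\sm\sigma_wy=\sigma_{(v,w)}(x\sm y).
\]
This product is associative, and $\tau(x\sm y)$ is the image of $y\sm x$ under the transposition $K\oplus H\to H\oplus K$. For $R$-modules we also write $x\sm y$ for the image in $X\sm_RY$. The action gives products $rx$ and $xr$ with points $r$ of $R$. These differ by a transposition, and $xr\sm y=x\sm ry$.

A \emph{subspectrum} of $E$ is a family of based subsets $E'_V\subseteq E_V$ such that, for all $V\subseteq W$, a point lies in $E'_V$ if and only if all its suspensions to level $W$ lie in $E'_W$. With the subspace topologies it is a spectrum. Preimages of subspectra are subspectra. A collection of points \emph{generates} $E$ if it lies in no proper subspectrum. For an $\bL$-spectrum, we say that a collection $G$ of points over various universes \emph{generates} if the points $f_*x$ do, where $x\in G$ and $f$ ranges over the isometries to $\U$.

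\begin{lem}\label{generate}
The following collections generate.
\begin{enumerate}
\item In the spectrification of a prespectrum $T$, the image of $T$. In a colimit, the images of generators of the terms. In $E\sm A$, for a based space $A$, the points $x\sm a$ with $x$ a generator of $E$.
\item In the $\bL$-spectrum $\bL P$, the images $\bar p$ of generators $p$ of the spectrum $P$.
\item In $X\sm_\cL Y$ or $X\sm_RY$, the products of generators of $X$ and generators of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
If a subspectrum contains the image of $T$, its inclusion has a section by the universal property of spectrification. The rest of \textbf{(i)} follows by taking preimages, since both constructions are spectrifications of levelwise ones.

By \cite[Appendix A, Sections 3--5]{EKMM}, a twisted half-smash product $A\ltimes E$ is a colimit of spectra $\mathcal M(V)\sm E_V$. Here $\mathcal M(V)$ is the spectrification of the prespectrum whose $W$th space is the Thom space of pairs $(f,w)$ with $f\in A$, $fV\subseteq W$ and $w\in W-fV$. So by \textbf{(i)}, the spectrum $A\ltimes E$ is generated by the images of the points of $E$ under the individual isometries $f\in A$. This gives \textbf{(ii)}. Since $X\overline\sm Y$ is the spectrification of $V\oplus W\mapsto X_V\sm Y_W$, it also shows that the products of all points generate $X\sm_\cL Y$.

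Finally, fix a point $y$ over $K$ and an isometry $\theta:\U\oplus K\to\U$. For any subspectrum $E'$ of $X\sm_\cL Y$:
\begin{equation}\label{onevariable}
\{x\text{ over }\U\;:\;\theta_*(x\sm y)\in E'\}\quad\text{is a subspectrum of }X.
\end{equation}
Applying this in each variable proves \textbf{(iii)} for $X\sm_\cL Y$, and hence for the coequalizer $X\sm_RY$.
\end{proof}

\begin{defi}
A class $B$ of points of an $\bL$-spectrum is \emph{persistent} if it is closed under all $f_*$, and if each $x\in B$ has, at every level containing its own, some suspension in $B$. A class $O$ is \emph{generic} if it is closed under refinement and meets every non-empty persistent class.
\end{defi}

Intersecting a persistent class with a class closed under refinement gives a persistent class. Hence finite intersections of generic classes are generic. Maps of $\bL$-spectra send persistent classes to persistent classes. Hence preimages of generic classes are generic.

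\begin{lem}\label{generic}
Let $X$ be an $\bL$-spectrum.
\begin{enumerate}
\item The points at which two maps of $\bL$-spectra $X\to Y$ differ form a persistent class.
\item If $G$ generates $X$, then the basepoints and the refinements of points of $G$ form a generic class.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(i)} The condition on suspensions holds because $Y_V\to\Omega^{W-V}Y_W$ is injective. It remains to see that each $f\in\cL(1)$ acts injectively on $Y_V$; compare the discrete analogue in \cite[Lemma 2.3]{Sch}. Exhaust $\U$ by finite dimensional subspaces $V\subseteq V_1\subseteq V_2\subseteq\cdots$, and choose $g_n\in\cL(1)$ such that $g_nf$ is the identity on $V_n$. The sequence $g_nf$ converges to the identity in the space of isometries fixing $V$ pointwise, and this space acts continuously on $Y_V$. If $f_*y=f_*y'$, then $(g_nf)_*y=(g_nf)_*y'$ for all $n$. As $Y_V$ is weak Hausdorff, we get $y=y'$.

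\textbf{(ii)} The class is closed under refinement. Let $B$ be a persistent class disjoint from it. Let $X'$ consist of the points over $\U$ having no suspension in $B$, where a point counts as a suspension of itself. Then $X'$ contains the basepoints and the points $f_*x$ with $x\in G$, and it is closed under suspension. Suppose that $x\notin X'$ has level $V\subseteq W$. By persistence, $B$ contains a suspension of $x$ to some level containing $W$. That point is a suspension of some $\sigma_wx$ of level $W$, so $\sigma_wx\notin X'$. Thus $X'$ is a subspectrum, and $X'=X$. So $B$ has no points over $\U$, and is therefore empty.
\end{proof}

\begin{lem}\label{decompose}
Let $C$ be an $R$-coalgebra. Let $B$ be a non-empty persistent class and $O$ a generic class of points of $C$. There are $c\in B$ and $x,y\in O$ such that $\Delta(c)=x\sm y$, and they satisfy \eqref{identities}. Moreover, the points $z$ such that $\Delta(z\,\e(z))=z\sm z$ form a generic class.
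\end{lem}

\begin{proof}
By Lemmas~\ref{generate} and \ref{generic}, the persistent class $\Delta(B)$ contains a point $\sigma_wf_*(x_0\sm y_0)$, as basepoints also have this form. Here $f:H_1\oplus H_2\to H$ is an isometry, and the point has some level $V\subset H$.

We enlarge $H$ so that it splits compatibly with $f$. In the Hilbert completion of $H$, let $\pi_1$ be the orthogonal projection onto the closure of $f(H_1)$, and let $\pi_2=1-\pi_1$. The spaces $\pi_iH$ are universes, and:
\[
j=(\pi_1,\pi_2):H\longrightarrow\pi_1H\oplus\pi_2H
\]
is an isometry such that $jf$ has the form $f_1\oplus f_2$. Since $jV\subseteq\pi_1V\oplus\pi_2V$, persistence shows that $\Delta(B)$ contains a suspension of $(f_1)_*x_0\sm(f_2)_*y_0$ to level $\pi_1V\oplus\pi_2V$. Such a suspension is a product $x_1\sm y_1$.

The class $\{x: x\sm y_1\in\Delta(B)\}$ is non-empty and persistent, so it contains some $x\in O$. Likewise $\{y:x\sm y\in\Delta(B)\}$ contains some $y\in O$. This gives $c\in B$ with $\Delta(c)=x\sm y$.

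Put $a=\e(x)$ and $b=\e(y)$. Counitality gives $c=xb=ay$, so $\e(c)=ab$. Transposing $xb=ay$ gives $bx=ya$. Therefore:
\[
c\sm c=xb\sm xb=x\sm bxb=x\sm yab=\Delta(c)\,\e(c)=\Delta(c\,\e(c)).
\]
In particular, the class in the last statement meets every non-empty persistent class. It is closed under refinement, since refining $z$ refines both sides of the equation in the same way.
\end{proof}

We next show that points of a cell algebra have a degree, which takes the place of the chain condition. Let $R$ be a cell commutative $\bS$-algebra. It is the colimit, in spectra, of algebras $R^{(n)}$ with:
\[
R^{(0)}=\bS,\qquad R^{(n+1)}=R^{(n)}\sm_{\mathbb PE_n}\mathbb P(E_n\sm[0,1]),\qquad E_n=\bS\sm_\cL\bL P_n.
\]
Here $\mathbb P$ is the free commutative algebra functor, and $P_n$ is a wedge of shifted suspension spectra $\Sigma_V^\infty A$ of spheres $A$. The interval is based at $0$, and the cone is attached at $1$ along a map $\alpha_n:E_n\to R^{(n)}$.

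Let $1$ denote the canonical point of $\bS$ of level zero, and also its image in $R$. It generates $\bS$ and is fixed by isometries. By Lemma~\ref{generate}, the $\bS$-module $E_n$ is generated by the points $e=1\sm\bar a$, where $a\neq*$ lies in one of the spheres $A$. A \emph{variable} is the image in $R$ of $e\sm s$, for such a point $e$ and $0<s<1$. A \emph{monomial of degree $k$} is a refinement of a product $1\cdot b_1\cdots b_k$ of $k\geq0$ variables. By commutativity, a product of monomials is a monomial, and degrees add.

\begin{lem}\label{degree}
Let $R$ be a cell commutative $\bS$-algebra. The monomials and the basepoints form a generic class. A monomial is never a basepoint, and its degree is well defined.
\end{lem}

\begin{proof}
By Lemma~\ref{generate}, the algebra $R^{(n+1)}$ is generated by products $r\,(e_1\sm s_1)\cdots(e_k\sm s_k)$, with $r$ a point of $R^{(n)}$ and $s_i\in[0,1]$. If some $s_i$ is $0$ the product is a basepoint. Factors with $s_i=1$ can be absorbed into $r$ after a permutation. By induction and \eqref{onevariable}, we may then take $r$ to be a monomial. So monomials generate $R$, and the first claim follows from Lemma~\ref{generic}.

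Consider the based monoid $N=[0,1]\sm\mathbb N_+$, with $(s,k)(s',k')=(ss',k+k')$, and the commutative $\bS$-algebra $Z=\Sigma^\infty N$. Say that a point of $Z$ \emph{has degree $k$} if it is a suspension of a level zero point $(s,k)\in N$ with $s>0$. As $N\sm S^V\to Z_V$ is injective, such a point is not a basepoint and determines $k$. These degrees are preserved by refinement and add under products.

For each sphere $A$, choose a continuous function $h:A\to[0,1]$ vanishing exactly at the basepoint. The maps $A\to N\sm S^V$ sending $a$ to $(h(a),1)\sm0$, where $0\in V$ is the origin, induce maps of $\bS$-modules $\psi_n:E_n\to\bS\sm_\cL Z\cong Z$. These send each generator $e$ to a point of degree one.

Fix $0<t<1$, and let $[0,1]$ act on $Z$ by scaling the first coordinate of $N$. We construct a map of algebras $\varphi_t:R\to Z$ by induction. Given $\varphi_t$ on $R^{(n)}$, define it on the cone $E_n\sm[0,1]$ by:
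\[
\varphi_t(e\sm s)=
\begin{cases}
s(t-s)\cdot\psi_n(e)&\text{if }s\leq t,\\[3pt]
\dfrac{s-t}{1-t}\cdot\varphi_t\alpha_n(e)&\text{if }s\geq t.
\end{cases}
\]
The two formulas define maps of $\bS$-modules on $E_n\sm[0,t]$ and $E_n\sm[t,1]_+$. Both are trivial at $s=t$, and the second is $\varphi_t\alpha_n$ at $s=1$. So they extend $\varphi_t$ to $R^{(n+1)}$.

If $t$ exceeds all the cone coordinates in an expression of a monomial with $k$ variables, then $\varphi_t$ sends that monomial to a point of degree $k$. Given two expressions, we choose one $t$ for both. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ekmm}\textup{\textbf{(i)}}]
If all coalgebras over an algebra are rigid, the same holds over any retract of it, by extending scalars along the inclusion and then along the retraction. So we may assume that $R$ is a cell algebra. We give its basepoints degree $\infty$.

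Let $g:C\to D$ be a map of $R$-modules to a coalgebra, preserving counits. Let $B$ be the persistent class of points at which $\Delta_Dg$ and $(g\sm g)\Delta_C$ differ, and suppose that $B$ is non-empty. Its complement contains the basepoints, and is closed under refinement and under multiplication by points of $R$.

Let $O$ consist of the points $z$ such that $\e(z)$ is a monomial or a basepoint, and such that both $z$ and $g(z)$ satisfy the last identity in \eqref{identities}. This class is generic by Lemmas~\ref{decompose} and \ref{degree}. For $z\in O$, both maps send $z\,\e(z)$ to $g(z)\sm g(z)$, so:
\begin{equation}\label{good}
z\,\e(z)\notin B\qquad\text{for all }z\in O.
\end{equation}

Choose $c_0\in B\cap O$ for which the degree $d$ of $\e(c_0)$ is least. Apply Lemma~\ref{decompose} to the refinements of $c_0$ that lie in $B$. We obtain such a refinement $c$, and $x,y\in O$, with $c=x\,\e(y)=\e(x)\,y$. Since $c\in B$, both $x$ and $y$ lie in $B$, and neither $\e(x)$ nor $\e(y)$ is a basepoint. Their degrees are thus finite and at least $d$, and their sum is $d$. Hence both are zero. This means that $\e(x)=\sigma_u1$ and $\e(y)=\sigma_v1$ for vectors $u\in V\subset H$ and $v\in W\subset K$, where $V$ and $W$ are the levels of $x$ and $y$.

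The class $B$ contains $x\,\e(y)$ and, by transposition, $y\,\e(x)$. By symmetry we may assume $|u|\leq|v|$. By persistence, $B$ contains a point $x\cdot\sigma_{v'}1$, where $v'\in W'\supseteq W$, $\dim W'>\dim V$ and $|v'|\geq|v|$. Add to $V$ an orthogonal line, and add to $u$ a vector in that line to obtain $u'$ with $|u'|=|v'|$. There is an isometry of this enlarged space into $W'$ sending $u'$ to $v'$. Extend it to $f:H\to K$. Then $fV\subseteq W'$ and $v'-fu$ is orthogonal to $fV$, so $\sigma_{v'}1$ is a refinement of $\sigma_u1=\e(x)$. Thus $B$ contains a refinement of $x\,\e(x)$, which contradicts \eqref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ekmm}\textup{\textbf{(ii)}}]
Now $R$ is arbitrary. Let $\iota:C\to E$ be a split inclusion into a cell $R$-module. Thus $E$ is the colimit of modules $E^{(n)}$, where $E^{(0)}=*$ and $E^{(n+1)}$ is obtained from $E^{(n)}$ by attaching a cone $X_n\sm[0,1]$, with $X_n=R\sm_\cL\bL P_n$ and $P_n$ a wedge of sphere spectra. By Lemma~\ref{generate} and induction, $E$ is generated by the images $[r,p,s]$ of the points $(r\sm\bar p)\sm s$, where $r$ is a point of $R$ over $\U$, $p$ is a point of some $P_n$, and $0<s<1$.

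Suppose that $C\neq*$. Its points other than the basepoints form a non-empty persistent class, by Lemma~\ref{generic}\textbf{(i)}. Lemma~\ref{decompose} provides points $x$ over $H$ and $y$ over $K$ with:
\[
c=x\,\e(y)=\e(x)\,y\neq*,
\]
such that $\iota(x)$ and $\iota(y)$ are refinements of generators $[r,p,s]$. Identify $H\oplus K$ with $\U$. Absorbing $\e(y)$, respectively $\e(x)$, into the coefficient $r$, we obtain two expressions:
\begin{equation}\label{two}
\iota(c)=\sigma_w\theta_*[r,p,s]=\sigma_{w'}\theta'_*[r',p',s'],
\end{equation}
where $\theta,\theta'\in\cL(2)$ satisfy $\theta(0\oplus\U)\subseteq H$ and $\theta'(0\oplus\U)\subseteq K$. Say that $p$ is a point of $P_m$ and $p'$ is a point of $P_n$. By symmetry we may assume $m\leq n$. We will construct a map of spectra $E\to E$ that fixes the first expression and sends the second to the basepoint.

Choose a unit vector $u\in\U$, and define:
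\[
\chi:\cL(2)\longrightarrow[0,1],\qquad \chi(\vartheta)=\big\langle\vartheta(0,u),\theta(0,u)\big\rangle^2.
\]
Then $\chi(\theta)=1$ and $\chi(\theta')=0$. The spectrum $X_n$ is obtained from $\cL(2)\ltimes(R\overline\sm P_n)$ by coequalizing the action of $\cL(1)$ in the first variable only, and $\chi$ is invariant under that action. So $(\id,\chi):\cL(2)\to\cL(2)\times[0,1]$ induces a map of spectra $X_n\to X_n\sm[0,1]_+$. Together with the function:
\[
\ell(\lambda,t)=\lambda t+(1-\lambda)\max\Big(0,\frac{t-s'}{1-s'}\Big),
\]
it gives a self-map of the cone:
\[
X_n\sm[0,1]\longrightarrow X_n\sm[0,1]_+\sm[0,1]\xrightarrow{\ \id\sm\ell\ }X_n\sm[0,1].
\]
We have $\ell(\lambda,0)=0$, $\ell(\lambda,1)=1$ and $\ell(1,t)=t$. Hence this map induces a self-map $\kappa$ of $E^{(n+1)}$ which is the identity on $E^{(n)}$, and which is homotopic to the identity by moving $\lambda$ to $1$. By the homotopy extension property of $E^{(n+1)}\to E$, it extends to a map of spectra $\kappa:E\to E$.

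The map $\kappa$ fixes the first expression in \eqref{two}: either $m<n$, or $m=n$ and $\chi(\theta)=1$. It sends the second to the basepoint, since $\chi(\theta')=0$ and $\ell(0,s')=0$. So $\iota(c)=*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For EKMM-spectra, parts \textbf{(i)} and \textbf{(ii)} follow from Theorem~\ref{ekmm}. For symmetric and orthogonal spectra, part \textbf{(i)} follows from Theorem~\ref{diagram}. In those two categories a cofibrant commutative $\bS$-algebra has zeroth space $S^0$ by \cite[Remark 3.5]{PS}, so its coalgebras are rigid by Theorems~\ref{monoid} and \ref{diagram}. This proves \textbf{(ii)}.

For \textbf{(iii)}, choose a weak equivalence $Q\to R$ from a cell commutative $\bS$-algebra. The functor $Q\sm-$ from based spaces to $Q$-modules is strong symmetric monoidal and preserves colimits. It is also faithful. For symmetric and orthogonal spectra this holds because $Q_0=S^0$. For EKMM-spectra, extending scalars along a map $\varphi_t:Q\to\Sigma^\infty N$ from the proof of Lemma~\ref{degree} turns it into the faithful functor $\Sigma^\infty(N\sm-)$.

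Take $M'$ and $D'$ from Example~\ref{contractible}. Then $Q\sm D'$ is a non-cocommutative coalgebra over $R'=Q\sm M'$. The map of algebras $R'\to Q$ induced by $M'\to S^0$ is a homotopy equivalence of spectra, so $R'\to Q\to R$ is the required weak equivalence.
\end{proof}

\end{document}
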